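\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}

\title{A Short Proof of a Super-Grover Separation Between\\ Randomized and Quantum Query Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that there are total Boolean functions with
$R(f)=\tilde{\Omega}(Q(f)^3)$. This implies Ben-David's power $5/2$ separation,
as well as the cubic separation that he derived from a conjecture of Aaronson
and Ambainis. The function is a stripped-down version of the one in OpenAI's
recent nearly quartic separation. The upper bound needs only Simon's algorithm
and amplitude amplification. The lower bound is a birthday argument, given in full.
\end{abstract}

\section{Introduction}

For a function $f:\{0,1\}^N\to\{0,1\}$, let $R(f)$ be the least number of input
bits that a randomized algorithm must query, in the worst case, to compute $f$
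with error at most $1/3$ on every input. Let $Q(f)$ be the corresponding number
for quantum algorithms. Such a function is called total, as nothing is promised
about its input.

For total functions, Beals et al.\ \cite{Beals} proved $R(f)=O(Q(f)^6)$, and the
exponent was later lowered to $4$ \cite{ABKRT}. For a long time no gap beyond
the quadratic one of Grover search was known. Ben-David \cite{BD} found a total
function with $R(f)=\tilde{\Omega}(Q(f)^{5/2})$, and showed that a conjecture of
Aaronson and Ambainis \cite{AA} would raise the exponent to $3$. His proof,
which grew into the cheat sheet method \cite{ABK}, has three layers of lower
bounds: one for \textsc{Forrelation}, one for its composition with an and-or
tree, and a hybrid argument over logarithmically many copies of the composition.
Harder lower bounds for partial functions then gave the exponent $3-o(1)$
\cite{BS,SSW}. Recently OpenAI \cite{OpenAI} reached $4-o(1)$ with a new
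construction. Its analysis uses the \textsc{Forrelation} lower bound of
\cite{BS}, an adaptive direct product lemma, circuit transcripts that certify the
\textsc{Forrelation} promise, and a tournament with probabilistic comparisons.

This note obtains both of Ben-David's separations with none of that machinery
except for a plain tournament, and with no conjecture. For every even $d\geq 6$
and $n=2^d$, we construct a total function $f$ on $O(n^3\log n)$ bits with
\[
 Q(f)=O(\sqrt{n}\,\log^3 n)
 \qquad\text{and}\qquad
 R(f)>n^{3/2}/32 .
\]
Thus $Q(f)=O(R(f)^{1/3}\log^3 R(f))$. By \cite{Beals}, $Q(f)$ grows with $n$ and
$\log R(f)=O(\log Q(f))$, so
\[
 R(f)=\Omega\big(Q(f)^3/\log^9 Q(f)\big).
\]

The cubic bound already follows from \cite{OpenAI}, and our contribution is the
simpler proof. The plan of the construction is also due to \cite{OpenAI}: a
winner has no zeros, its hidden cheat sheet points to a zero of every rival, a
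tournament finds it, and the lower bound plants it among losers. Searching a
tournament with random pivots goes back to \cite{SYZ,MPS}, and was used for query
separations in \cite{BK,AIK}. It was noted in \cite{ABK} that Simon's problem can
stand in for \textsc{Forrelation} in the power $5/2$ separation.

The savings come from using Simon's \emph{period itself} as the address of the
cheat sheet. One instance then yields the whole address, so no hybrid or direct
product argument is needed. An inverse table certifies the promise, so no circuit
is needed. The Simon instance doubles as the string that hides a zero, so the
hard input is just a list of random permutations. Finally, we hold the tournament
between (instance, period) pairs, which makes every comparison deterministic.

\section{Preliminaries}

Let $G=\mathbb{F}_2^d$, so that $|G|=n$. Our input is a list of elements of $G$,
each written with $d$ bits, and from now on a query returns a whole element.
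This only helps a randomized algorithm. A quantum algorithm can simulate such a
query with $d$ bit queries. We use two standard quantum tools.

\textbf{Simon's Algorithm} \cite{Simon}: Say that $h:G\to G$ has \emph{period}
$s\neq 0$ if $h(u)=h(v)$ holds exactly when $v\in\{u,u+s\}$. There is an
algorithm that makes $d-1$ queries to any $h$ and either fails or outputs a
nonzero vector. If $h$ has period $s$, it outputs $s$ with probability at least
$1/4$ and otherwise fails.

To recall why, apply the Hadamard transform to the first register of
$n^{-1/2}\sum_u|u\rangle|h(u)\rangle$ and measure it. If $h$ has period $s$, the
result is uniform in $s^\perp$. The algorithm takes $d-1$ such samples. If they
are linearly independent, it outputs the unique nonzero vector orthogonal to them
all, and if not, it fails. For $h$ with period $s$, they are independent with
probability $\prod_{j=1}^{d-1}(1-2^{-j})\geq 1/4$.

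\textbf{Amplitude Amplification} \cite{BHMT}: Suppose that a $q$-query quantum
procedure either fails or succeeds with some output, and let $0<\epsilon\leq 1$.
There is an amplified procedure that always makes $O(q/\sqrt{\epsilon})$ queries
and has the following properties. If the original succeeds with probability at
least $\epsilon$, the amplified one succeeds with probability at least $2/3$.
If the original never succeeds, neither does the amplified one. Conditioned on
success, the two have the same output distribution.

This is Theorem 3 of \cite{BHMT}, with the search cut off after
$O(1/\sqrt{\epsilon})$ calls. The last property holds because each Grover
iteration only rescales the successful and the failing components of the state.

\section{Constructing the Function}

\subsection{Sketch of Construction}

The input has $n$ rows of length $n$, and each row has one cheat sheet for every
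possible period. A row wins if it is periodic and contains no zero, and the sheet
addressed by its period points to a zero in every other row.

Classically, ruling out a row takes about $\sqrt{n}$ queries, since faster
methods find neither a zero nor the period. The total is $n^{3/2}$. Quantumly the
period is almost free, so two rows can be compared almost for free by following
their pointers into each other. The winner can then be found, and checked, with
about $\sqrt{n}$ queries.

\subsection{Formal Construction}

A \emph{candidate} is a pair $c=(i,s)$ with $i,s\in G$ and $s\neq0$. We say that
it lies in row $i$. The input consists of a \emph{row} $X_i:G\to G$ for each
$i\in G$, and a \emph{sheet} for each candidate $c$. The sheet of $c$ is a pair
of tables $I_c,Z_c:G\to G$, meant to hold inverses and pointers to zeros.

Say that $c$ \emph{hits} row $j$ if $X_j(Z_c(j))=0$. The candidate $c=(i,s)$ is
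a \emph{winner} if the following hold for every $u\in G$:
\begin{enumerate}
\item[(1)] $X_i(u)=X_i(u+s)\neq 0$;
\item[(2)] $I_c(X_i(u))\in\{u,u+s\}$;
\item[(3)] if $u\neq i$, then $c$ hits row $u$.
\end{enumerate}
Let $f$ be $1$ if there is a winner and $0$ otherwise. This is a total function.

Conditions (1) and (2) force $X_i$ to have period $s$. Indeed, if
$X_i(u)=X_i(v)$, then (2) shows that the cosets $\{u,u+s\}$ and $\{v,v+s\}$
intersect, so they are equal.

\section{Quantum Upper Bound}

Say that $c=(i,s)$ \emph{beats} $c'=(j,t)$ if $c$ hits row $j$ and $c'$ does not
hit row $i$. This takes four queries to test. For any $c$ and $c'$, equal or not,
it is impossible that each beats the other. The row of a winner has no zero, so
it is never hit. Hence a winner beats every candidate in every other row, and
nothing beats a winner.

To \emph{sample} a candidate, choose $i$ uniformly, run Simon's algorithm on
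$X_i$, and output $(i,s)$ if it returns $s$. Let $\mu(c)$ be the probability of
outputting $c$. These weights sum to at most $1$, as sampling may fail. A winner
has weight at least $1/(4n)$, and the other candidates in its row have weight $0$.
We will need nothing about the weights in other rows.

The algorithm keeps a list of \emph{pivots}, initially empty, and repeats the
following round $3d$ times. Take the procedure that samples a candidate and
succeeds if it beats all the pivots so far. Amplify it with $\epsilon=1/(4n)$,
and on success append its output to the list.

After the last round, reject if the list is empty. Otherwise search for a $u$ at
which the last pivot violates (1), (2) or (3), by amplifying the test of a random
$u$ with $\epsilon=1/n$. Accept if no violation is found.

Each round amplifies an $O(d)$-query procedure, so the algorithm makes
$O(d^2\sqrt{n})$ queries, or $O(\sqrt{n}\log^3 n)$ bit queries. If there is no
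winner, any last pivot has a violation, and the algorithm rejects with
probability at least $2/3$.

Now suppose that there is a winner $w$. If $w$ ever becomes a pivot, all later
rounds fail, so $w$ is the last pivot and the algorithm accepts. It remains to
show that this is likely. Let $S$ be the set of candidates that beat all the
current pivots. Put $\Phi=\mu(S)$ as long as $w$ is not a pivot, and $\Phi=0$
afterwards. Initially $\Phi\leq1$.

While $w$ is not a pivot, all pivots lie in other rows, since they have positive
weight. Therefore $w\in S$ and $\Phi\geq 1/(4n)$. The next round then succeeds
with probability at least $2/3$, and on success it picks each $p\in S$ with
probability $\mu(p)/\mu(S)$. Given success, the expected weight of the new set
$S$ is
\[
 \frac{1}{\mu(S)}\sum_{\substack{p,c\in S\\ c\text{ beats }p}}\mu(p)\mu(c)
 \;\leq\;\frac{\mu(S)}{2},
\]
because the sum never includes both $(p,c)$ and $(c,p)$, and has no diagonal
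terms. A failed round leaves $S$ unchanged. So each round multiplies
$\mathbb{E}[\Phi]$ by at most $\frac13+\frac23\cdot\frac12=\frac23$. By Markov's
inequality, the probability that $w$ never becomes a pivot is at most
\[
 4n\,(2/3)^{3d}=4\,(16/27)^d<1/3 .
\]

\section{Randomized Lower Bound}

\subsection{Planting a Winner}

Let $\mathcal{D}_0$ be the distribution in which the rows are independent
uniformly random permutations of $G$ and all sheets are filled with zeros. Every
row contains a zero, so $f=0$ on these inputs.

For a candidate $c=(i,s)$, obtain $\mathcal{D}_c$ from $\mathcal{D}_0$ by two
changes. Replace row $i$ by an independent row that gives the $n/2$ cosets
$\{u,u+s\}$ distinct nonzero values, uniformly at random. Then rewrite the sheet
of $c$ so that $I_c$ sends each value of $X_i$ to a preimage, and $Z_c(j)$ is the
position of the zero in row $j$ for each $j\neq i$. Now $c$ is a winner, so $f=1$
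on these inputs.

Fix a deterministic decision tree that never repeats a query. Say that a leaf
\emph{exposes} $c=(i,s)$ if the path to it reads a zero in row $i$, or reads both
$X_i(u)$ and $X_i(u+s)$ for some $u$, or reads from the sheet of $c$.

We claim that a leaf that does not expose $c$ is at least as likely under
$\mathcal{D}_c$ as under $\mathcal{D}_0$. We may assume that it has positive
probability under $\mathcal{D}_0$. Reaching the leaf means agreeing with the
answers on its path, none of which concerns the sheet of $c$. Outside that sheet
and row $i$, the two distributions are identical, and independent of row $i$. In
row $i$, the path sees some number $a$ of distinct nonzero values, in $a$
different cosets. These answers have probability
\[
 \frac{1}{n(n-1)\cdots(n-a+1)}\ \text{ under }\mathcal{D}_0,
 \qquad
 \frac{1}{(n-1)(n-2)\cdots(n-a)}\ \text{ under }\mathcal{D}_c ,
\]
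which proves the claim. Summing over the rejecting leaves that do not expose $c$
gives
\begin{equation}\tag{$*$}
 \Pr_{\mathcal{D}_c}[\text{reject}]\;\geq\;
 \Pr_{\mathcal{D}_0}[\text{reject}]-\Pr_{\mathcal{D}_0}[c\text{ is exposed}].
\end{equation}

\subsection{Lower Bound for $f$}

Let $k=\sqrt{n}/4$, and suppose the tree has depth at most $nk/8=n^{3/2}/32$. Run
it on an input from $\mathcal{D}_0$, and independently choose a uniformly random
candidate $c=(i,s)$. Call a row \emph{heavy} if more than $k$ queries go to that
row and the sheets of its candidates, taken together. If $c$ is exposed, one of
three events occurs.
\begin{itemize}
\item Row $i$ is heavy. At most $n/8$ rows are heavy, so this has probability at
most $1/8$.
\item One of the first $k$ entries read from row $i$ is zero. Given the past,
each of these entries is uniform over the more than $n-k$ values not yet seen in
that row. So this has probability at most $k/(n-k)\leq 1/15$.
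\item Row $i$ is not heavy, and either $s$ is the sum of two positions read in
row $i$ or the sheet of $(i,s)$ is read. Given the run and $i$, at most $k^2$
values of $s$ qualify. So this has probability at most $k^2/(n-1)\leq 1/15$.
\end{itemize}
Hence $c$ is exposed with probability at most $1/8+2/15<1/3$.

A randomized algorithm making at most $n^{3/2}/32$ queries is a distribution over
such trees. Average $(*)$ over this distribution and over $c$. If the algorithm
computed $f$ with error at most $1/3$, the left side would be at most $1/3$, and
the right side would exceed $2/3-1/3$. This contradiction shows that
$R(f)>n^{3/2}/32$.

\section{Final Remarks}

The proof is short because it is tailored to Simon's problem. Unlike the method
of \cite{BD,ABK}, it does not accept an arbitrary partial function as a black
box. It also stops at the exponent $3$, since the birthday bound charges only
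$\sqrt{n}$ queries to each row. In \cite{OpenAI}, $k$-fold \textsc{Forrelation}
raises this charge to nearly $n$. An address problem that does the same, and
whose hardness is as easy to prove as Simon's, might give an equally short proof
of the nearly quartic separation.

\end{document}
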